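# Occupation laws for arbitrary time-nonhomogeneous Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask which distributions arise as limits of the time average of a $[0,1]$-valued observable along a Markov chain with $m$ states, with no assumption on the transition matrices. Along a subsequence, every law on $[0,1]$ can occur. A limit along the full sequence, however, has at most $m$ atoms, and off at most $m$ points it has an analytic density solving a Fuchsian differential system.

Conversely, every Fuchsian density which is locally bounded below and has power-type singularities is such a limit, and the limits span exactly the space of Fuchsian measures. In particular, there are limits beyond the stick-breaking laws of the chains with kernels $I+G/n$.

## 1. Introduction and Results

This article concerns the distributions which take the place of the law of large numbers (LLN) for a finite Markov chain whose transition matrices change with time. When the matrix at time $n$ is $I+G/n$ for a generator $G$, Dietz and Sethuraman [8] found that the occupation vector has a non-degenerate limit law, which is Dirichlet for special $G$. We ask what the possible limits are when the matrices are arbitrary.

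**Example 1.1.** Let $Z_n$ be the fraction of the first $n$ steps spent in a given set. With two states and switching probability $c/n$, the limit of $Z_n$ is Beta$(c,c)$ [8]. Along a subsequence $n_k$ with $n_k/n_{k-1}\to\infty$, two states suffice to produce any law on $[0,1]$. Restart the chain in state 1 just after $n_{k-1}$, and move it to state 2 at a time whose ratio to $n_k$ has nearly the desired law.

One might expect that more states would allow the full sequence to be steered as well. By the results below, however, no finite chain yields the Cantor law, or a density proportional to $e^x$ or to $1/(1+x)$. Some finite chain does yield the density proportional to $\min(2,1/x)$, though none with kernels $I+G/n$.

The reason for this rigidity is as follows. If the averages converge, the laws of the sums at times $n$ and $(1+h)n$ are nearly dilations of each other. The chain passes from one to the other by giving small random translations to $m$ pieces of the first law. All derivatives of the dilation must then be built from the same $m$ pieces, and this forces a differential equation.

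Earlier identifications of non-degenerate limits concern particular families of kernels. Dobrushin [9] and Meshalkin [15] treated arrays of homogeneous chains. The failure of the LLN at a critical cooling schedule was observed by Gantert [11], and the limits were found in [8]; see also [10]. For these chains, Bouguet and Cloez [4] identified the limit as the stationary law of a switched linear flow, and Dietz, Lippitt and Sethuraman [7] identified it as a Markovian stick-breaking measure. Herbach [12] computed its marginals in hypergeometric form. Recent sufficient conditions for the LLN itself are in [2] and [14]. We know of no earlier description of the limits for general kernels.

Some of our tools are borrowed. Section 2 uses the idea of a good filtration from the theory of $D$-modules [6]. Writing a signed linear system as the difference of two positive ones is familiar from positive realization theory [3]. The use of Bernstein coefficients as probabilities is as in the Bernoulli factory [13].

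To state the results, let $X_0,X_1,\ldots$ be a Markov chain on $\Sigma=\{1,\ldots,m\}$ with any initial distribution and any transition matrices. For functions $f_k:\Sigma\to[0,1]$, set
$$Z_n=\frac1n\sum_{k=1}^nf_k(X_k).$$
Call $\mu$ an *occupation law* if $Z_n\xrightarrow{d}\mu$ for some such chain and functions.

One obtains the same class by requiring $f_k$ to be the indicator of a fixed set. Indeed, appending to $X_k$ a coin with success probability $f_k(X_k)$ doubles $m$ and changes $Z_n$ by $O(n^{-1/2})$ in $L^2$. The class is closed under finite mixtures and under affine maps of $[0,1]$ into itself.

Let $S\subset[0,1]$ be finite. A function on $[0,1]$, extended by zero, is *Fuchsian with singular set $S$* if on $\mathbb R\setminus S$ it is a fixed linear combination of the components of a row vector $y$ satisfying
$$y'(x)=y(x)\sum_{v\in S}\frac{R_v}{x-v}\tag{1.1}$$
for some constant real square matrices $R_v$. No matching across $S$ is required. A finite signed measure is *Fuchsian* if off $S$ it has such a density. Fuchsian functions form a vector space, closed under restriction to subintervals.

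On each side of $v\in S$, with $t=|x-v|$, a Fuchsian function is a finite sum of products $t^\lambda(\log t)^j\phi(t)$, where $\lambda\in\mathbb C$ and $\phi$ is analytic at 0 ([5], Ch. 4). Expanding $\phi$ gives a series of *terms* $t^\lambda(\log t)^j$, which may be differentiated termwise. Distinct terms cannot cancel asymptotically. Thus an integrable function has no term with $\operatorname{Re}\lambda\le-1$, and a function with a finite limit has no nonconstant term with $\operatorname{Re}\lambda\le0$.

**Theorem 1.1.** *If $Z_n\xrightarrow{d}\mu$ for a chain with $m$ states, then $\mu$ is Fuchsian with a singular set $S\subset[0,1]$ of at most $m$ points. In particular, $\mu$ has at most $m$ atoms, no singular continuous part, and a real-analytic density on $\mathbb R\setminus S$.*

*Moreover, there are polynomials $q_0,\ldots,q_{2m-1}$, not all zero, with $\deg q_j\le j$, such that $\int\sum_jq_j\psi^{(j)}\,d\mu=0$ for all polynomials $\psi$.*

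**Remark 1.1.** The bound $m$ is attained by a chain which never moves. The theorem covers simulated annealing on a finite set under any cooling schedule for which the average converges in law. It also covers every one-dimensional projection of a convergent occupation vector. The last identity is a polynomial Stein equation in the sense of [1].

The density $1/(1+x)$ of Example 1.1 is excluded by its pole at $-1$. The density $e^x$ is excluded because solutions of (1.1) grow at most polynomially.

We next consider the converse. Say a probability density $\rho$ on $(0,1)$ is of *power type* if:

- it is continuous off a finite set, and bounded below by a positive constant on each compact subset of $(0,1)$;
- at $0$, at $1$, and on each side of each exceptional point, $\rho(x)\sim C|x-v|^{a-1}$, where $v$ is the point in question and $C,a>0$ depend on the point and the side.

This includes every density which is a Beta density times a positive continuous function on $[0,1]$.

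**Theorem 1.2.** *A density of power type is the density of an occupation law if and only if it is Fuchsian.*

For linear combinations, no side condition is needed.

**Theorem 1.3.** *The real linear span of the occupation laws is the space of all Fuchsian finite signed measures on $[0,1]$.*

**Remark 1.2.** We give no bound on the number of states in Theorem 1.2. We also do not decide which Fuchsian densities outside the power type, such as those with interior zeros, are themselves occupation laws.

Finally, call the law of $\int_{-\infty}^0e^rf(J_r)\,dr$ a *stick-breaking law*, where $J$ is a stationary finite Markov chain in continuous time and $f$ is a real function. The averages along chains with kernels $I+G/n$ have limits of this form [4], [7].

**Theorem 1.4.** *The law on $[0,1]$ with density proportional to $\min(2,1/x)$ is an occupation law, but it is not a stick-breaking law.*

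Theorem 1.1 is proved in Section 2. Section 3 contains the main construction for Theorem 1.2, and Section 4 completes the proofs of Theorems 1.2 and 1.3. Section 5 proves Theorem 1.4. Throughout, we write
$$\mathcal D_vu=\big((v-x)u\big)'.$$

## 2. Proof of Theorem 1.1

Let $\varphi(\theta)=\int e^{\theta x}\mu(dx)$ and $Y^n_t=n^{-1}\sum_{k\le nt}f_k(X_k)$. Along a fixed free ultrafilter, define for all $0<s<t$ the limits
$$u_t(\theta)_i=\lim_nE\big[e^{\theta Y_t^n};X_{\lfloor nt\rfloor}=i\big],$$
$$\kappa_{s,t}(i,j;dx)=\lim_nP\big(Y^n_t-Y^n_s\in dx,\ X_{\lfloor nt\rfloor}=j\mid X_{\lfloor ns\rfloor}=i\big).$$
The second is a weak limit, with the conditional law defined by the kernels. Each $u_t(\theta)_i$ is the Laplace transform of a measure on $[0,t]$, and $\kappa_{s,t}$ is a matrix of subprobability measures on $[0,t-s]$. Regarding $u_t$ as a row vector, we have
$$u_t(\theta)=u_s(\theta)\int e^{\theta x}\kappa_{s,t}(dx),\qquad u_t(\theta)\mathbf 1=\varphi(t\theta).\tag{2.1}$$

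Let $W_t^N$ be the space of functions $u_t(\theta)p(\theta)$, where $p$ is a column of real polynomials of degree at most $N$, and let $W_t^{-1}=\{0\}$. The subspaces
$$L_t^N=\{c\in\mathbb R^m:\theta^Nu_t(\theta)c\in W_t^{N-1}\}$$
increase with $N$, so they are eventually equal to some $L_t$. Choose $N_0$ and an uncountable set $\mathcal T\subset(0,\infty)$ such that $L_t^N=L_t$ for all $N\ge N_0$ and $t\in\mathcal T$.

"Nearly all" will mean all but countably many points of $\mathcal T$. Let $F_N$ be the space of real entire functions $g$ such that $g(t\,\cdot)\in W_t^N$ for nearly all $t$. By (2.1), $\varphi\in F_0$.

The first lemma differentiates in time, although the kernels have no regularity.

**Lemma 2.1.** *Let $g\in F_N$. For nearly all $s$, there is an $\mathbb R^m$-valued measure $\lambda_s$ on $[0,1]$ such that, for all $k\ge0$,*
$$\theta^kg^{(k)}(s\theta)-\theta^{N+k}u_s(\theta)\int x^k\lambda_s(dx)\ \in\ W_s^{N+k-1}.\tag{2.2}$$

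*Proof.* For nearly all $t$, write $g(t\theta)=u_t(\theta)p_t(\theta)$ with $\deg p_t\le N$. For each integer $C$, the set of $t$ for which the coefficients of $p_t$ are bounded by $C$ has only countably many points isolated from the right. So, for nearly all $s$, there is a sequence $t=s+h\downarrow s$ along which $p_t$ is bounded.

Let $c_t$ be the coefficient of $\theta^N$ in $p_t$, and let $\lambda^{(t)}$ be the image of $\kappa_{s,t}(dx)c_t$ under $x\mapsto x/h$. These measures on $[0,1]$ have bounded total variation. Along a subsequence, they converge weakly to some $\lambda_s$.

We induct on $k$. By (2.1) and Taylor's formula, for each fixed $\theta$,
$$\sum_{j\le k}\frac{h^j}{j!}\theta^jg^{(j)}(s\theta)=\sum_{j\le k}\frac{\theta^j}{j!}\,u_s(\theta)\int x^j\kappa_{s,t}(dx)\,p_t(\theta)+O(h^{k+1}).$$
On the left, the terms with $j<k$ belong to $W_s^{N+k-1}$ by induction. On the right, the sum equals $(h^k/k!)\,\theta^{N+k}u_s\int x^k\lambda^{(t)}(dx)$ modulo $W_s^{N+k-1}$. Dividing by $h^k/k!$ shows that the function in (2.2) is a pointwise limit of elements of $W_s^{N+k-1}$. This space is finite dimensional, hence closed under pointwise limits. ∎

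Let $D=\theta\,d/d\theta$.

**Lemma 2.2.** *We have $\dim F_N\le m(N+1)$ and $F_N+\theta F_N+DF_N\subset F_{N+1}$. For all large $N$, $F_{N+1}=F_N+\theta F_N$.*

*Proof.* Any finite family in $F_N$ embeds in a single $W_s^N$, which gives the dimension bound. The inclusion for $D$ is the case $k=1$ of Lemma 2.1, and the others are clear.

Taking bases, we find one $s$ such that $g(s\,\cdot)\in W_s^N$ for all $N$ and all $g\in F_N$. With an indeterminate $z$, this embeds $\bigoplus_Nz^NF_N$ as a graded submodule of $\bigoplus_Nz^NW_s^N$. The latter is generated over the polynomial ring $\mathbb R[z,z\theta]$ by the components of $u_s$. By Hilbert's basis theorem the submodule is finitely generated, which gives the last claim. ∎

Put $Q_N=F_N/F_{N-1}$. For large $N$, multiplication by $\theta$ maps $Q_N$ onto $Q_{N+1}$. Hence it is eventually bijective, and $\dim Q_N$ is eventually a constant $r$. Lemma 2.2 gives $r\le m$, and $r\ge1$ because $\theta^N\varphi\in F_N$.

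Fix $N\ge N_0$ in this range, and define $V=\theta^{-1}D$ on $Q_N$.

**Lemma 2.3.** *The operator $V$ is diagonalizable, with eigenvalues in $[0,1]$.*

*Proof.* Since $D\theta=\theta D+\theta$, the maps $D$ and $\theta$ commute on the quotients. Also $\theta^jg^{(j)}=D(D-1)\cdots(D-j+1)g$. So, for $g\in F_N$ and a real polynomial $\pi$ of degree $k$, the function $\theta^k\pi(d/d\theta)g\in F_{N+k}$ has class $\theta^k\pi(V)[g]$ in $Q_{N+k}$. By Lemma 2.1, this gives
$$\pi(V)[g]=0\iff\int\pi\,d\lambda_s\in L_s\ \text{ for nearly all }s.\tag{2.3}$$

Let $\chi$ be the characteristic polynomial of $V$, and apply (2.3) to $x^l\chi(x)$ for all $l\ge0$. For nearly all $s$, the image $\bar\lambda_s$ of $\lambda_s$ in $\mathbb R^m/L_s$ satisfies $\chi\bar\lambda_s=0$. It is therefore carried by the set $S$ of roots of $\chi$ in $[0,1]$. Applying (2.3) in the other direction gives $\prod_{v\in S}(V-v)[g]=0$. As $g$ is arbitrary, the lemma follows. ∎

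*Proof of Theorem 1.1.* Let $S$ be the spectrum of $V$, so $|S|\le m$. Extend a basis of $F_{N-1}$ to a basis $g_1,\ldots,g_d$ of $F_N$ by lifting eigenvectors of $V$. Let $v_i$ be the eigenvalue for each lifted vector, and any point of $S$ for the other vectors. Then $(D-v_i\theta)g_i\in F_N$ for every $i$, so
$$(D-v_i\theta)g_i=\sum_jg_jH_{ji}$$
for a real matrix $H$.

Each $g_i$ is the Laplace transform of a distribution $y_i$ supported in $[0,1]$, because $g_i(s\,\cdot)\in W_s^N$ for some $s$. Inverting the transform gives
$$\mathcal D_{v_i}y_i=\sum_jy_jH_{ji}.\tag{2.4}$$
Off $S$, this is (1.1) with $R_v=-(H+I)E_v$, where $E_v$ is the coordinate projection onto $\{i:v_i=v\}$. Distribution solutions of such a system are analytic off $S$. Since $\varphi\in F_N$, the measure $\mu$ is a linear combination of the $y_i$, and so is Fuchsian.

Finally, the $m(2m+1)$ functions $\theta^j\varphi^{(k)}$, $0\le k\le j\le2m-1$, lie in $F_{2m-1}$, which has dimension at most $2m^2$. A linear relation among them reads $\int\sum_jq_j(x)\theta^je^{\theta x}\mu(dx)=0$. Comparing powers of $\theta$ gives the last assertion. ∎

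## 3. Proof of Theorem 1.2 for a polynomial weight

Call a function *realizable* if it is a nonnegative multiple of the density of an occupation law. Sums of realizable functions are realizable. Fix an integer $\nu\ge1$, and let $w=x^\nu(1-x)^\nu$. This section proves the following.

**Proposition 3.1.** *If $\rho$ is Fuchsian and $\rho/w$ extends to a positive continuous function on $[0,1]$, then $\rho$ is realizable.*

The density $\rho$ solves a system like (2.4), whose rates may be negative. We represent each unknown as the difference of two populations moving with nonnegative rates. This representation loses amplitude, so we renew it periodically. Subtracting a polynomial approximation makes these populations small enough to fit under $\rho$, and what is left is a mixture of Beta laws.

We begin with the passage from differential equations to chains. Fix a period $T>0$ and finitely many states $i$, with *speeds* $v_i\in[0,1]$. Let $J_s$ jump according to a continuous generator $H(s)$ on $[0,T]$, repeated periodically, and take a step with a stochastic matrix $A$ at each positive multiple of $T$. Put
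$$Y_s=\int_0^se^{r-s}v_{J_r}\,dr.$$

For $X_k=J_{\log k}$ and $f_k(i)=v_i$, we have $E|Z_n-Y_{\log n}|=O(n^{-1}\log n)$, since $J$ makes $O(\log n)$ jumps on average by time $\log n$. So if $Y_s$ converges in law, its limit is an occupation law. The row vectors $m_k(s)=(E[Y_s^k;J_s=i])_i$ satisfy
$$\dot m_k=m_k(H-k)+k\,m_{k-1}\operatorname{diag}(v_i),\tag{3.1}$$
and are multiplied by $A$ at multiples of $T$.

A *network* is a finite family of continuous, possibly signed, functions $u_i(s,x)$ on $[0,T]\times[0,1]$. They vanish at $x=0,1$, have continuous $\partial_su_i$ and $\mathcal D_{v_i}u_i$, and satisfy
$$\partial_su_i+\mathcal D_{v_i}u_i=\sum_ju_jH_{ji}(s)+\sigma_i(s),\qquad u_i(0)=\sum_ju_j(T)A_{ji}+\tau_i.\tag{3.2}$$
Here $H(s)$ is continuous, with nonnegative off-diagonal entries and nonpositive row sums, $A$ is substochastic, and $\int u_i(0,x)\,dx\ge0$.

We call the functions $\sigma_i,\tau_i$ *demands*. State $i$ is *killed* at rate $-(H\mathbf 1)_i$, and *loses* $u_i(T)(1-(A\mathbf 1)_i)$ at the reset. The *total* is $U=\sum u_i$, and the *flux* is $\Phi=\sum(v_i-x)u_i$. The network is *closed* if $H\mathbf 1=0$, $A\mathbf 1=\mathbf 1$ and all demands vanish.

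**Lemma 3.1.** *If the total $U$ of a closed network does not depend on $s$, and $\int U>0$, then $U$ is realizable.*

*Proof.* Normalize so that $\int U=1$, and start $J$ from the distribution $\int u_i(0,x)\,dx$. Integration by parts shows that the periodically extended moments $\int x^ku_i\,dx$ also satisfy (3.1) and the reset rule. Their differences $d_k$ from $m_k$ satisfy $d_0=0$ and
$$\|d_k(s)\|_1\le e^{-ks}\|d_k(0)\|_1+k\int_0^se^{-k(s-r)}\|d_{k-1}(r)\|_1\,dr.$$
By induction, $d_k(s)\to0$. Hence the moments of $Y_s$ converge to those of $U$. ∎

Let $b_{k,n}=\binom nkx^k(1-x)^{n-k}w$ for $0\le k\le n$, and let $\mathcal P_n$ be their span. For $p\in\mathcal P_n$, write $p\succeq0$ if its coefficients in this basis are nonnegative, and let $\|p\|_n$ be their largest absolute value. Raising $n$ averages the coefficients. For polynomials of bounded degree and size, the $k$th coefficient is $(p/w)(k/n)+O(1/n)$.

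With $\theta_n=n+2\nu+2$, differentiation gives
$$\begin{aligned}\mathcal D_1(xb_{k,n})&=(k+\nu+1)b_{k,n}-\theta_n\,xb_{k,n},\\ \mathcal D_0((1-x)b_{k,n})&=(n-k+\nu+1)b_{k,n}-\theta_n(1-x)b_{k,n}.\end{aligned}\tag{3.3}$$
Thus $xb_{k,n}$ and $(1-x)b_{k,n}$, with speeds 1 and 0, form a closed network with total $b_{k,n}$ and zero flux. We call it a *Beta pair*.

The next lemma shows that small polynomial demands can be met at small cost.

**Lemma 3.2.** *Suppose a network has total $U$ and flux $\Phi$ independent of $s$. Suppose that, for some $n\ge2$ and $\delta>0$, the following hold in $\mathcal P_n$.*

*(a) All demands are $\succeq0$, and $\sum_i\sigma_i(s)\preceq\delta w$.*

*(b) $\|\Phi/x\|_n\le\delta$ and $\|\Phi'\|_n\le\delta$.*

*(c) The combined reset loss $L_0$ of the states of speed 0, and the combined loss $L_1$ of the others, satisfy $L_0\preceq\delta(1-x)w$ and $L_1\preceq\delta xw$.*

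*Then $U+p$ is the total of a closed network, for some $p\in\mathcal P_n$ independent of $s$ with $\|p\|_n\le C(\nu,T)\,\delta\log n$.*

*Proof.* We first cancel the flux. Add a state $4\delta xw$ of speed 1, and a state $4\delta(1-x)w+\Phi/x$ of speed 0. Both have positive mass. Leave them unchanged at the reset, and kill them at rate $\theta_0$. By (3.3), their demands are
$$4(\nu+1)\delta w\quad\text{and}\quad4(\nu+1)\delta w-\Phi'+\theta_0\Phi/x,$$
which are $\succeq0$ by (b). The flux is now zero.

Next we close the reset. Add Beta pairs with totals $\delta(1+s/T)b_{k,n}$ for $0\le k\le n$, and one with total $\delta(2-s/T)w$. The former grow through the demands $(\delta/T)xb_{k,n}$ and $(\delta/T)(1-x)b_{k,n}$, and the latter shrinks by killing. Together they have constant total $3\delta w$.

At the reset, release half of each growing pair. This provides $\delta b_{k,n}$ for each $k$. Since $U(0)=U(T)$, we have $\sum\tau_i=L_0+L_1$. Hence the functions
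$$\tau_i,\qquad\delta(1-x)w-L_0,\qquad\delta xw-L_1$$
are $\succeq0$ and sum to $\delta w$. They can be supplied exactly by splitting each released $\delta b_{k,n}$ in fixed proportions. Send the last two, together with the losses $L_0$ and $L_1$, to the corresponding states of the shrinking pair. The reset matrix is now stochastic, with no demands.

The remaining demands are $\succeq0$ in $\mathcal P_{n+1}$, with sum $\sigma(s)\preceq\delta'w$, where $\delta'=C(\nu,T)\delta$. The total is constant and the flux is zero. So, summing (3.2), the combined flow out by killing equals $\sigma(s)$.

We recycle this flow through the levels of a Pólya urn. For $0\le k\le d\le n$, add the states
$$\delta'\theta_d^{-1}xb_{k,d}\quad\text{(speed 1)},\qquad\delta'\theta_d^{-1}(1-x)b_{k,d}\quad\text{(speed 0)},$$
each emptied at rate $\theta_d$ and unchanged at the reset. By (3.3), this pair needs the inflow $\delta'b_{k,d}$, divided in fixed proportions. Since
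$$xb_{k-1,d}+(1-x)b_{k,d}=b_{k,d+1},$$
the outflow of level $d$ provides exactly the flows $\delta'b_{k,d+1}$. For $d<n$, these feed level $d+1$.

Split the outflow of level $n$ into the demands and the remainder $\delta'w-\sigma(s)\succeq0$. This remainder and the killed flow sum to $\delta'w$, which feeds level 0. All routing proportions are independent of $x$, so we have a closed network. The added total is
$$p=7\delta w+\Phi/x+\delta'w\sum_{d\le n}\theta_d^{-1}.\qquad∎$$

We now bring in $\rho$, with singular set $S\supset\{0,1\}$. For $0<\gamma<1$, let $\mathcal H_v$ consist of the functions $wh$ such that $h\in C^\gamma[0,1]$, and $(v-x)h$ belongs to $C^{1+\gamma}[0,1]$ and vanishes at 0 and 1. Its norm is the sum of these two Hölder norms. We decrease $\gamma$ finitely many times without comment.

**Lemma 3.3.** *There are a finite set $I_G$, speeds $v_i\in S$, functions $g_i\in\mathcal H_{v_i}$, a real matrix $G$ and a subset $I_0\subset I_G$ such that*
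$$\mathcal D_{v_i}g_i=\sum_{j\in I_G}g_jG_{ji},\qquad\sum_{i\in I_0}g_i=\rho,\qquad\sum_{i\in I_0}(v_i-x)g_i=0.$$
*Each $g_i$ has expansions at the points of $S$ as described after (1.1), and is analytic elsewhere.*

*Proof.* Let $y$ be the solution of (1.1) which represents $\rho$. Put $q=\prod_{v\in S}(x-v)$ and $d=|S|\ge2$. Let $E^N$ be the space of functions $yp$, with $p$ a polynomial column of degree at most $N$, such that $h=yp/w$ extends continuously to $[0,1]$.

By the local expansions, $h$ and $qh'$ are then Hölder continuous. Since $qw'/w$ is a polynomial, (1.1) shows that $q\,d/dx$ maps $E^N$ into $E^{N+d-1}$. The Noetherian argument of Lemma 2.2 gives $E^{N+1}=E^N+xE^N$ for all large $N$. Fix such an $N$, and a basis $\rho_1=\rho,\rho_2,\ldots$ of $E^N$.

Let $\ell_v$, $v\in S$, be the Lagrange interpolation polynomials for $S$. The functions $g_{(v,j)}=\ell_v\rho_j$ span $E^{N+d-1}$. Since $(v-x)\ell_v=-q/q'(v)$, we have $g_{(v,j)}\in\mathcal H_v$ and
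$$\mathcal D_vg_{(v,j)}=-(q\rho_j)'/q'(v)\in E^{N+d-1}.$$
This defines $G$. Take $I_0=\{(v,1):v\in S\}$, and use $\sum_v\ell_v=1$ and $\sum_v1/q'(v)=0$. ∎

The matrix $G$ has no sign or stability property. The next step rebuilds the $g_i$ once per period from a system which is stable. Set $\nu_v=\nu$ for $v\in\{0,1\}$, and $\nu_v=0$ otherwise.

**Lemma 3.4.** *There are $\eta\in(0,1)$ and a further finite index set $I_F$, with speeds in $[0,1]$, such that the following holds for all large $T$. Put $e_i(s)=g_i$ for $i\in I_G$. There are functions $e_i(s)$, $i\in I_F$, bounded in $\mathcal H_{v_i}$ on $0\le s\le T$, such that modulo $\mathcal P_1$,*
$$\partial_se_i+\mathcal D_{v_i}e_i\equiv-e_i\quad(i\in I_F),\qquad e_i(0)\equiv\sum_{j\in I_F}e_j(T)B_{ji}\quad(i\in I_F\cup I_G).$$
*Here $B_{ji}\ne0$ only if $v_j=v_i$ or $0<v_j<1$. For $i\in I_F$, we have $B_{ji}=O(e^{-(\nu_{v_j}+2\eta)T})$.*

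*Proof.* For $v\in S$, consider the exponents $\lambda$ which occur in the expansions of the $g_i$ at $v$ and satisfy $\nu_v<\operatorname{Re}\lambda\le\nu+1$. Let $\mathcal F_v$ be spanned by the real and imaginary parts of the functions $(x-v)_\pm^\lambda\log^j|x-v|$ on $[0,1]$, with $j$ up to the largest power which occurs. Choose $\eta$ with $\nu_v+2\eta<\operatorname{Re}\lambda$ for all these exponents.

Subtract from $g_i$ its terms in $\mathcal F_v$, for each interior $v\in S$ and for $v=v_i$. The remainder lies in $C^{\nu+1+\gamma}[0,1]$. Nothing need be subtracted at an endpoint other than $v_i$, because $g_i/w$ is $C^{1+\gamma}$ there. By a smooth partition of unity, write the remainder as $F_i'+F_i''$, where $F_i'$ vanishes near $1/4$ and $F_i''$ vanishes near $3/4$.

Let $I_F$ index a basis of each $\mathcal F_v$, with speed $v$, and the functions $F_i'$ and $F_i''$, with speeds $1/4$ and $3/4$. For such a function $F$, with speed $v$, define
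$$e(s)=\Pi[F\circ\xi_s],\qquad\xi_s(x)=v+e^{s-T}(x-v).$$
Here $\Pi$ subtracts the polynomial of degree at most $2\nu+1$ which matches the derivatives of orders $0,\ldots,\nu$ at both endpoints.

Near an endpoint other than $v$, the function $F\circ\xi_s$ is $C^{\nu+1+\gamma}$, so Taylor's formula shows that $e/w$ is $C^{1+\gamma}$ and vanishes at that endpoint. Together with the form of $F$ near $v$, this gives $e(s)\in\mathcal H_v$, uniformly in $s$.

The operator $\partial_s+(v-x)\partial_x$ annihilates $F\circ\xi_s$. Applied to $e$, it therefore gives a polynomial of degree at most $2\nu+1$. This polynomial vanishes to order $\nu$ at both endpoints, so it lies in $\mathcal P_1$. Since $\mathcal D_v=(v-x)\partial_x-1$, the differential equation follows.

Next, $e(T)=\Pi F$ and $e(0)=\Pi[F\circ\xi_0]$. For large $T$, composition with $\xi_0$ annihilates $F_i'$ and $F_i''$. It maps $\mathcal F_v$ into itself with matrix entries $O(e^{-(\nu_v+2\eta)T})$. This gives the reset relation on $I_F$. On $I_G$, it follows from the decomposition of $g_i$ and from $g_i-\Pi g_i\in\mathcal P_1$. ∎

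To make these functions small, we need an approximation which nearly commutes with their equations.

**Lemma 3.5.** *There are $c>0$ and, for large $n$, linear maps $K=K_n:wC[0,1]\to\mathcal P_n$ which fix $\mathcal P_1$ and satisfy $Ke\succeq\min(e/w)\,w$, with the following property. Let $v$ be one of the speeds above, and let $e\in\mathcal H_v$ have norm at most 1. If $R$ is $\mathcal D_v$, or multiplication by $(v-x)/x$, then $RKe\in\mathcal P_n$ and*
$$\|RKe-KRe\|_n+\sup|e-Ke|\le Cn^{-c}.$$

*Proof.* Take a smooth cutoff $0\le\chi\le1$, supported in $(0,1)$ and equal to 1 near each interior speed. Let $\phi$ be an even mollifier of width $r=n^{-\gamma/4}$. Define
$$Mh=\chi\,(h*\phi)+(1-\chi)h,\qquad K(wh)=\sum_k(Mh)(k/n)\,b_{k,n}.$$
This fixes $\mathcal P_1$ and has the stated lower bound. For $h$ bounded in $C^\gamma$, we have $Mh-h=O(r^\gamma)$. The usual Bernstein estimate then gives $\sup|e-Ke|=O(r^\gamma)$.

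Write $e=wh$ and $F=Mh$. We have
$$\frac{\mathcal D_v(wh)}w=(v-x)h'-h+\nu\frac{v-x}xh-\nu\frac{v-x}{1-x}h.$$
So $Re/w$ is bounded in $C^\gamma$, and the $k$th coefficient of $KRe$ is $(Re/w)(k/n)+O(r^\gamma)$. We show that the same is true of $RKe$. It suffices to treat the operations $h/x$ when $v>0$, $h/(1-x)$ when $v<1$, and $(v-x)h'$, applied to the Bernstein polynomial of $F$.

If $v>0$, then $F(0)=0$. Dividing the Bernstein polynomial by $x$ gives the coefficients $(F/x)((k+1)/n)$ in degree $n-1$. Since $F=h$ near 0 and $h/x$ is Hölder, the coefficients in degree $n$ are $(h/x)(k/n)+O(r^\gamma)$. Division by $1-x$ is symmetric.

For the last operation, use the identity
$$(v-x)(h*\phi)'=\big((v-x)h'\big)*\phi-h*(x\phi)'.$$
The function $(x\phi)'$ has integral zero and bounded $L^1$ norm. Hence $(v-x)F'=(v-x)h'+O(r^\gamma)$. With $F_k=F(k/n)$, applying $(v-x)\,d/dx$ to the Bernstein polynomial gives the coefficients
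$$v(n-k)(F_{k+1}-F_k)-(1-v)k(F_k-F_{k-1}).$$

If $0<v<1$, the $C^{1+\gamma}$ norm of $F$ is $O(r^{-2})$. These coefficients then differ from $((v-x)F')(k/n)$ by $O(r^{-2}n^{-\gamma})$. If $v=0$, the function $\psi=xF'$ is bounded in $C^\gamma$ and vanishes at 0. Therefore, for $k\ge1$,
$$k(F_k-F_{k-1})=k\int_{(k-1)/n}^{k/n}\psi(x)\frac{dx}x=\psi(k/n)+O(n^{-\gamma}).$$
The case $v=1$ is symmetric. We may take $c=\gamma^2/4$. ∎

We also need positive polynomials to carry the signed functions. For an integer $l$, let
$$\omega_i=(1-x^l)^{\nu+1_{\{v_i<1\}}}\big(1-(1-x)^l\big)^{\nu+1_{\{v_i>0\}}}.$$
Put $\eta_i=\nu_{v_i}+\eta$, and for $\beta>0$ define
$$a_i=\begin{cases}\mathcal D_{v_i}\omega_i+(1+\eta_i)\omega_i,&i\in I_F,\\[2pt]\mathcal D_{v_i}\omega_i+\beta\omega_i-\sum_{j\in I_G}|G_{ji}|\omega_j,&i\in I_G.\end{cases}$$

**Lemma 3.6.** *If $l$, and then $\beta$, are large enough, each $a_i/w$ is a polynomial which is strictly positive on $[0,1]$. For large $n$, $\omega_i\succeq0$, and $\omega_j\preceq\omega_i$ whenever $B_{ji}\ne0$.*

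*Proof.* The polynomial $\omega_i/w$ vanishes only at the endpoints $x_0\ne v_i$. At such a point,
$$\mathcal D_{v_i}\omega_i/w=|v_i-x_0|(\nu+1)l^{\nu+1},$$
while every $\omega_j/w$ is at most $l^\nu$. So $a_i/w>0$ there when $l$ is large. For $i\in I_G$, a large $\beta$ then gives positivity everywhere.

For $i\in I_F$, we have $a_i=(v_i-x)\omega_i'+\eta_i\omega_i$. If $v_i=0$, concavity of $1-(1-x)^l$ gives $x\omega_i'\le\nu\omega_i$, so $a_i\ge\eta\omega_i$. The case $v_i=1$ is symmetric.

If $0<v_i<1$, then $\omega_i$ increases up to $1/2$ and decreases afterwards. Thus $(v_i-x)\omega_i'\ge0$, except between $v_i$ and $1/2$. On that interval, $\omega_i\to1$ and $\omega_i'\to0$ uniformly as $l\to\infty$.

Finally, $\omega_i/w$ is a product of polynomials with nonnegative Bernstein coefficients. If $v_j$ is interior, then $\omega_i-\omega_j$ is $0$, $(1-x)^l\omega_i$ or $x^l\omega_i$. ∎

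*Proof of Proposition 3.1.* Let $\tilde e_i=e_i-Ke_i$ and $\hat\sigma_i=(K\mathcal D_{v_i}-\mathcal D_{v_i}K)e_i$. Write $\mathcal L$ for $\partial_s+\mathcal D_{v_i}$. Since $K$ fixes $\mathcal P_1$, Lemmas 3.3 and 3.4 give the exact equations
$$\mathcal L\tilde e_i=-\tilde e_i+\hat\sigma_i\quad(i\in I_F),\qquad\mathcal L\tilde e_i=\sum_j\tilde e_jG_{ji}+\hat\sigma_i\quad(i\in I_G),$$
and $\tilde e(0)=\tilde e(T)B$. By Lemma 3.5, $\|\hat\sigma_i\|_n$ and $\sup|\tilde e_i|$ are $O(n^{-c})$.

Put $\kappa_i(s)=e^{-\eta_is}$ on $I_F$, and $\kappa_i(s)=\kappa(s)=\kappa_0e^{-\beta s}$ on $I_G$. Let $B'_{ji}=\kappa_i(0)B_{ji}/\kappa_j(T)$, which is $O(e^{-\eta T})$ for $i\in I_F$.

Fix $T$ large, and then $\kappa_0>0$ small, so that $\sum_{i,j}|B'_{ji}|\le1$. Fix $l$ and $\beta$ as in Lemma 3.6, with $\beta\ge1+\sum_{i,j}|G_{ji}|$. With $\epsilon=n^{-c/2}$ and a constant $\Lambda$ to be chosen, define the states
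$$u_i^\pm=\Lambda(\epsilon\omega_i\pm\kappa_i\tilde e_i)\quad(i\in I_F\cup I_G),\qquad z_i=\Lambda\epsilon\omega_i+\tilde e_i\quad(i\in I_0),$$
all of speed $v_i$. Writing $G'=G+\beta I$, substitution gives
$$\begin{aligned}
\mathcal Lu_i^\pm&=-(1+\eta_i)u_i^\pm+\Lambda(\epsilon a_i\pm\kappa_i\hat\sigma_i),&&i\in I_F,\\
\mathcal Lu_i^\pm&=-\beta u_i^\pm+\sum_j|G_{ji}|\,u_j^{\pm\operatorname{sgn}G_{ji}}+\Lambda(\epsilon a_i\pm\kappa\hat\sigma_i),&&i\in I_G,\\
\mathcal Lz_i&=-\beta z_i+\sum_j\frac{|G'_{ji}|}{\Lambda\kappa}\,u_j^{\operatorname{sgn}G'_{ji}}+\epsilon a_i'+\hat\sigma_i,&&i\in I_0,
\end{aligned}$$
where
$$a_i'=\Lambda(\mathcal D_{v_i}\omega_i+\beta\omega_i)-\kappa^{-1}\sum_j|G'_{ji}|\omega_j.$$
At the reset, $z_i(0)=z_i(T)$ and
$$u_i^\pm(0)=\sum_j|B'_{ji}|\,u_j^{\pm\operatorname{sgn}B'_{ji}}(T)+\Lambda\epsilon\Big(\omega_i-\sum_j|B'_{ji}|\omega_j\Big).$$

Fix $\Lambda$ so large that $\sum_{i,j}|G'_{ji}|\le\Lambda\kappa(T)$, and $a_i'/w>0$ on $[0,1]$ for all $s\le T$. Then the off-diagonal rates are nonnegative, the row sums are nonpositive, and the reset matrix is substochastic. Now let $n\to\infty$. Since $n^{-c}=o(\epsilon)$, all masses are eventually positive, so we have a network.

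We check the hypotheses of Lemma 3.2 with $\delta=C\epsilon$. For (a), the coefficients of $a_i$ and $a_i'$ in $\mathcal P_n$ are bounded above and away from zero for large $n$, so they dominate the terms $\hat\sigma_i$. The reset demands are $\succeq0$ by Lemma 3.6.

For (c), the states $u_j^+$ and $u_j^-$ lose equal fractions at the reset. Their combined loss is thus an $O(\epsilon)$ multiple of $\omega_j$. The polynomial $\omega_j$ is divisible by $(1-x)w$ if $v_j=0$, and by $xw$ otherwise, which gives (c).

For (b), the total and flux are
$$U=\epsilon p_1+\rho-K\rho,\qquad\Phi=\epsilon p_2-\sum_{i\in I_0}(v_i-x)Kg_i,$$
where $p_1$ and $p_2$ are fixed polynomials divisible by $w$ and $x(1-x)w$, respectively. Neither depends on $s$. Let $R_i$ be $\mathcal D_{v_i}$ for all $i$, or multiplication by $(v_i-x)/x$ for all $i$. In both cases $\sum_{I_0}R_ig_i=0$, so Lemma 3.5 gives $\|\sum_{I_0}R_iKg_i\|_n=O(n^{-c})$. This proves (b).

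Lemma 3.2 now yields a closed network with total $\rho-K\rho+p$, where $\|p\|_n=O(\epsilon\log n)\to0$. Since $K\rho\succeq\min(\rho/w)\,w$, we have $K\rho-p\succeq0$ for large $n$. Adding Beta pairs with this total gives a closed network with total $\rho$. Lemma 3.1 completes the proof. ∎

## 4. Proofs of Theorems 1.2 and 1.3

It remains to remove the leading singularities. We use the following theorem of O'Cinneide [16]. Suppose a probability density on $(0,\infty)$ is continuous and strictly positive, and its Laplace transform is rational with a unique pole of maximal real part. Then it is the density of the absorption time of a finite Markov chain in continuous time.

**Lemma 4.1.** *Let $a>0$, and let $\mathcal F$ be spanned by the real and imaginary parts of finitely many functions $x^{\lambda-1}\log^jx$ with $\operatorname{Re}\lambda>a$. For all sufficiently small $F\in\mathcal F$, the function $x^{a-1}+F$ on $(0,1)$ is realizable.*

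*Proof.* For small $F$, this function is positive. Define the rational functions
$$M(z)=\int_0^1x^z(x^{a-1}+F)\,dx,\qquad\psi(z)=1+z-z\,\frac{M(z)}{M(z+1)}.$$
We have $\psi(0)=1$ and $\psi(\infty)=0$. When $F=0$, $\psi(z)=a/(z+a)$.

Take a closed contour in $\operatorname{Re}z<-a$ which surrounds all the points $-\lambda$ and $-\lambda-1$ and their conjugates. On and outside it, $(z+a)M(z)$ and $(z+a+1)M(z+1)$ tend uniformly to 1 as $F\to0$. So the only pole of $\psi$ outside the contour is a simple one at $-a$, with residue $a+o(1)$. On the contour, $\psi\to a/(z+a)$ uniformly.

The inverse Laplace transform of $\psi$ is therefore $(a+o(1))e^{-as}$, uniformly in $s\ge0$. By O'Cinneide's theorem, there are a probability vector $\pi$ and a transient subgenerator $G_0$ with
$$\pi(z-G_0)^{-1}\mathbf 1=\frac{1-\psi(z)}z=\frac{M(z)}{M(z+1)}-1.$$

Give the states of $G_0$ speed 0. On absorption, let the chain enter one further state of speed 1, which it leaves at rate 1 according to $\pi$. This is a refractory promoter in the sense of [12]. Run it in stationarity, so that $Y_s$ converges in law to some $Y$.

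Let $n_k$ and $o_k$ be the components of the stationary moment vector on the speed 1 state and on the other states. Equation (3.1) gives $o_k=n_k\pi(k-G_0)^{-1}$. Summing (3.1) over all states at order $k+1$ gives $n_k=EY^{k+1}$. Hence
$$EY^k=n_k+o_k\mathbf 1=EY^{k+1}\,M(k)/M(k+1),$$
and so $EY^k=M(k)/M(0)$ for all $k$. ∎

*Proof of Theorem 1.2.* Necessity is Theorem 1.1. Conversely, let $\rho$ be Fuchsian and of power type. Choose an integer $\nu\ge1$ with $\nu>a-1$ at both endpoints, and define $w$ and $\nu_v$ as in Section 3.

Consider an endpoint $v$, or a side of an interior point $v$ on which $a<1$. With $t=|x-v|$, let $p(t)$ be the sum of the terms of $\rho$ with $\operatorname{Re}\lambda\le\nu_v$, minus $t^{\nu_v}$. Then $\rho-p\sim t^{\nu_v}$. Also, $p$ is $Ct^{a-1}$ plus finitely many terms whose exponents have real part greater than $a-1$. Thus
$$p(\delta x)=C\delta^{a-1}\big(x^{a-1}+F_\delta(x)\big),$$
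where $F_\delta\to0$ as $\delta\to0$ in a fixed space as in Lemma 4.1. For small $\delta$, the function $p(t)1_{\{0<t<\delta\}}$ is therefore realizable, and $\rho-p>0$ on $0<t\le\delta$.

Subtract these pieces, on disjoint intervals. The remainder $\rho_1$ is Fuchsian. The ratio $\rho_1/w$ is bounded below by a positive constant, and is continuous on $[0,1]$ except for finitely many interior jumps.

At a jump of $\rho_1$ of size $J$ at $x_0$, subtract $J(1-|x-x_0|/\delta)_+$ on the higher side. For small $\delta$, this removes the jump and preserves positivity. The subtracted function is realizable by Lemma 4.1 with $a=2$ and $F=0$. The final remainder satisfies the hypotheses of Proposition 3.1. Hence $\rho$ is a sum of realizable functions. ∎

*Proof of Theorem 1.3.* One inclusion is Theorem 1.1. For the other, note that the span contains all point masses. It also contains every Fuchsian function which is continuous on $[0,1]$, since Theorem 1.2 applies to a positive constant, and to the function plus a large constant.

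By the local expansions, an integrable Fuchsian function is a continuous one plus finitely many real and imaginary parts of functions
$$(x-v)_\pm^{\lambda-1}\log^j|x-v|,\qquad\operatorname{Re}\lambda>0.$$
By affine maps, it suffices to treat $F$, the real or imaginary part of $x^{\lambda-1}\log^jx$ on $(0,1)$. Take $0<a<\operatorname{Re}\lambda$. By Lemma 4.1, both $x^{a-1}$ and $x^{a-1}+\epsilon F$ are realizable for small $\epsilon$. So $F$ lies in the span. ∎

## 5. Proof of Theorem 1.4

The function $\min(2,1/x)$ is positive and continuous on $[0,1]$, and Fuchsian with singular set $\{0,1/2,1\}$. By Theorem 1.2, it is realizable.

Suppose that, after normalization, it is the density of a stick-breaking variable $Y$, with generator $G$ and speeds $v_i=f(i)$. We may discard the states of stationary probability zero. A closed class of positive probability on which $f$ is constant would produce an atom, so there is none. Hence, for each speed $v$, the block $G_v$ of $G$ on the states of that speed is transient, and its eigenvalues have negative real parts.

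By stationarity, the measures $y_i=P(Y\in\cdot\,,J_0=i)$ solve (2.4) with $H=G$. Their densities thus solve (1.1), with poles at the speeds and $R_v=-(G+I)E_v$. The nonzero eigenvalues of $R_v$ are eigenvalues of $-G_v-I$, so all eigenvalues of $R_v$ have real part greater than $-1$.

Consequently, any solution continued into the upper half-plane is $o(1/|x|)$ as $x\to0$ along the imaginary axis. This also holds if 0 is not a speed, as the solution is then analytic there. However, on a subinterval of $(1/2,1)$ containing no speed, $\sum_iy_i$ equals $C/x$ with $C>0$. Its continuation is $C/x$, a contradiction. ∎
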